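\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\def\O{\mathbb{O}}
\def\R{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\lif}{\operatorname{lif}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{mydef}{Definition}[section]
\newtheorem{rem}[mydef]{Remark}
\newtheorem{prop}[mydef]{Proposition}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}

\begin{document}
\title[Octonionic Riesz--Dunford calculus]{Octonionic Riesz--Dunford functional calculus:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The octonionic Riesz--Dunford functional calculus of Huo, Ren, Sabadini and Xu rests on a theorem about a Cauchy integral in a slice $\C_J$. It asserts that the integral is independent of the contour, that it is continuous in $J$, and that its real part is independent of $J$. We give one short argument for the left and right calculi together. It proves the first two assertions in full. It also shows that the whole integral equals the classical Riesz--Dunford integral of the underlying real operator, provided that the domain has no hole which misses the real axis and lies entirely in the classical spectrum. This proviso cannot be dropped: we construct an operator for which the third assertion, as originally stated, is false.
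\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}
A holomorphic functional calculus integrates a scalar function against a resolvent. Over $\C$ this is the Riesz--Dunford calculus \cite{DS}, and over the quaternions it is the $S$-functional calculus \cite{CSS}. Huo, Ren, Sabadini and Xu \cite{HRSX} introduced an octonionic version for a bounded power-associative para-linear operator $T$ on a Banach $\O$-bimodule $V$. For a slice preserving regular function $f$, an admissible domain $U$ and an imaginary unit $J$, they set
\begin{equation}\label{eq:def}
\begin{aligned}
f^*(T)_J&=\frac1{2\pi}\int_{\partial(U\cap\C_J)}(R_s-T)^{\circledcirc-}\odot(ds_Jf(s)),\\
f_*(T)_J&=\frac1{2\pi}\int_{\partial(U\cap\C_J)}(f(s)ds_J)\odot(R_s-T)^{-\circledcirc},
\end{aligned}
\end{equation}
where $ds_J=-ds\,J$. The notation is recalled in Section~\ref{sec:prel}. Their main theorem \cite[Theorem 1.5; Theorems 7.8 and 7.15]{HRSX} makes three assertions about each integral:
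\begin{enumerate}
\item[(A)] it is independent of $U$;
\item[(B)] it is norm continuous in $J$;
\item[(C)] its real part is independent of $J$.
\end{enumerate}
The argument in \cite{HRSX} is the only one we know of. It passes to scalar functions by an octonionic Hahn--Banach theorem. For (B) and (C) it then compares two slices through the slice Cauchy formula and estimates the associators in the resulting double integral.

In the quaternionic case, Vasilescu \cite{Vas} and Benabdi and Barraa \cite{BB} recover the $S$-functional calculus from the complex Riesz--Dunford calculus; see also Gantner \cite{Gan} for intrinsic functions. We follow that idea here.

\subsection{Core Challenges and Resolutions}
Two points need attention in the octonionic case.
\begin{enumerate}
\item \textbf{Two calculi.} We write all definitions in the associative algebra of bounded real operators on $V$. The right calculus then becomes the left calculus in the opposite algebra, and one proof serves for both.
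\item \textbf{Comparison of slices.} Since $T$ need not commute with $R_s$, the operator $Q=T^2-2(\re s)T+|s|^2$ need not factor as $(R_{\bar s}-T)(R_s-T)$. Nevertheless, $Q(R_s-T)^{-1}=R_{\bar s}-T$ holds on the slice of $V$ determined by $s$. This is the form taken here by the $S$-resolvent formula of \cite{CSS}; compare \cite[Remark 7.2]{HRSX}. It gives $Q$ a right inverse. Whenever $Q$ is invertible, it also identifies the octonionic resolvent with the classical one.
\end{enumerate}

\subsection{Main Results}
For $z=x+iy$ write $z_J=x+yJ$. Let $D=\{z\in\C:z_J\in U\}$, which does not depend on $J$, and let $F$ be the holomorphic function with $f(z_J)=F(z)_J$. Let $T_\C$ be the complexification of the real linear operator $T$. If $\sigma(T_\C)\subset D$, then $F(T)$ denotes the classical Riesz--Dunford integral, which is a real operator on $V$.

\begin{mydef}
An \textbf{exceptional hole} of $U$ is a connected component of $\C\setminus D$ which is disjoint from $\R$ and is contained in $\sigma(T_\C)$.
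\end{mydef}

\begin{thm}\label{thm:main}
Let $T$ be a bounded power-associative right para-linear operator. Let $U$ be a $T$-left-admissible (resp.\ $T$-right-admissible) domain, and let $f$ be slice preserving and regular on a neighborhood of $\overline U$.
\begin{enumerate}
\item The operator $f^*(T)_J$ (resp.\ $f_*(T)_J$) is the same for all such $U$ with closure in the domain of $f$.
\item It depends continuously on $J$ in the operator norm.
\item If $U$ has no exceptional hole, then $\sigma(T_\C)\subset D$ and, for every $J$,
\[
f^*(T)_J=F(T)\qquad(\text{resp. }f_*(T)_J=F(T)).
\]
In particular, \textup{(C)} holds.
\end{enumerate}
\end{thm}

There is no exceptional hole if $D$ is simply connected, if $T$ is compact, or if $U$ is admissible on both sides. There is also none for any of the power-associative operators exhibited in \cite{HRSX} (Proposition~\ref{prop:auto}).

Part (3) has a stronger conclusion than (C), but it has a hypothesis that \cite{HRSX} does not make. We do not prove (C) without a hypothesis, because it is then false.

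\begin{thm}\label{thm:counter}
There are a Banach $\O$-bimodule, a bounded power-associative right para-linear operator $T$ on it, and a $T$-left-admissible domain $U$, such that $f(s)=s(1+s^2)^{-1}$ is regular near $\overline U$ and
\[
\re f^*(T)_{e_1}\neq\re f^*(T)_{e_2}.
\]
There is a corresponding example for the right calculus.
\end{thm}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:res} and~\ref{sec:calc}. Theorem~\ref{thm:counter} is proved in Section~\ref{sec:ex} and plays no part in that proof. From \cite{HRSX} we take only definitions.

\section{Preliminaries}\label{sec:prel}

\subsection{Octonions and Octonionic Modules}
Let $e_0=1,e_1,\dots,e_7$ be the standard basis of $\O$. Let $\Sp$ be the sphere of imaginary units, and put $\C_J=\R+\R J$ for $J\in\Sp$. Associators are alternating and have zero real part. Any two octonions lie in a quaternion subalgebra.

Let $V$ be a Banach $\O$-bimodule, so that $\|pv\|=\|vp\|=|p|\|v\|$. We use the standard structure theorem \cite{HR1,HR2}: $V=X\otimes_\R\O$ as a bimodule, where $X=\re V$. The real part operator
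\[
P\Big(\sum_{k=0}^7v_ke_k\Big)=v_0\qquad(v_k\in X)
\]
is bounded, because $12Pv=5v-\sum_{k\geq1}e_kve_k$.

Let $\B$ be the real Banach algebra of bounded real linear operators on $V$, with identity $\I$. Put $R_pv=vp$. Then $R_pR_q=R_{pq}$ for $p,q\in\C_J$, and
\begin{equation}\label{eq:one}
\sum_{k=0}^7R_{e_k}PR_{\bar e_k}=\I .
\end{equation}

\subsection{Para-Linear Operators}
An operator $S\in\B$ is \textbf{(right) para-linear} if $PSR_p=PR_pS$ for all $p\in\O$. It is \textbf{power-associative} if all its powers are para-linear. Write $L_p$ for left multiplication by $p$. The next lemma is known \cite{HR2}; we include its proof.

\begin{lemma}\label{lem:para}
For $S\in\B$ the following are equivalent:
\begin{enumerate}
\item[(a)] $S$ is para-linear;
\item[(b)] $SR_pP=R_pSP$ for all $p\in\O$;
\item[(c)] $S=\sum_kS_k\otimes L_{e_k}$ with bounded operators $S_k$ on $X$.
\end{enumerate}
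For every $S\in\B$ there are unique para-linear operators $\ext S$ and $\lif S$ with $(\ext S)P=SP$ and $P\lif S=PS$. The maps $\ext$ and $\lif$ are linear and bounded.
\end{lemma}

\begin{proof}
An operator of the form (c) satisfies (b), and it satisfies (a) because associators have zero real part. For $v\in X$ it gives $Sv=\sum_k(S_kv)e_k$ and $PS(v\bar e_k)=S_kv$. So the $S_k$ can be chosen, uniquely and boundedly, to produce a prescribed $SP$ or a prescribed $PS$.

By \eqref{eq:one}, condition (a) gives $S=\sum_kR_{e_k}PSR_{\bar e_k}$, and (b) gives $S=\sum_kR_{e_k}SPR_{\bar e_k}$. Thus $S$ is determined by $PS$ in case (a) and by $SP$ in case (b). In either case it has the form (c).
\end{proof}

For para-linear $S$, put $B_p(S,v)=S(v)p-S(vp)$. The scalar multiplications are
\[
(S\odot p)(v)=S(pv)-B_p(S,v),\qquad (p\odot S)(v)=pS(v)+B_p(S,v).
\]
In the form (c) they replace $e_k$ by $e_kp$ and by $pe_k$, respectively. Hence both products are para-linear, and
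\begin{equation}\label{eq:odot}
(S\odot p)P=R_pSP,\qquad P(p\odot S)=PSR_p .
\end{equation}
The \textbf{real part} of $S$ is $\re S=S_0\otimes1$, where $S_0=PS|_X$.

\subsection{Octonionic Spectra and Admissible Domains}
Fix a para-linear $T\in\B$, and write $G(s)=(R_s-T)^{-1}$ when this inverse exists in $\B$. The regular inverses in \eqref{eq:def} are
\[
(R_s-T)^{\circledcirc-}=\ext G(s),\qquad (R_s-T)^{-\circledcirc}=\lif G(s).
\]

\begin{mydef}[\cite{HRSX}]
The set $\rho_J^*(T)$ consists of the $s\in\C_J$ for which $G(s)$ exists and
\begin{equation}\label{eq:extend}
G(s)^nR_pP=R_pG(s)^nP\qquad(p\in\C_J,\ n\geq1).
\end{equation}
The set $\rho_{*J}(T)$ is defined likewise by
\begin{equation}\label{eq:lift}
PR_pG(s)^n=PG(s)^nR_p\qquad(p\in\C_J,\ n\geq1).
\end{equation}
The \textbf{pull-back} and \textbf{push-forward spectra} are
\[
\sigma^*(T)=\bigcup_{J\in\Sp}\big(\C_J\setminus\rho_J^*(T)\big),\qquad
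\sigma_*(T)=\bigcup_{J\in\Sp}\big(\C_J\setminus\rho_{*J}(T)\big).
\]
Let $D\subset\C$ be a bounded domain which is symmetric about $\R$, meets $\R$, and is bounded by finitely many $C^1$ Jordan curves. The set $U=\{z_J:z\in D,\ J\in\Sp\}$ is \textbf{$T$-left-admissible} if it contains the closure of $\sigma^*(T)$. It is \textbf{$T$-right-admissible} if it contains the closure of $\sigma_*(T)$.
\end{mydef}

A \textbf{slice preserving regular function} is given by $f(z_J)=F(z)_J$, where $F$ is holomorphic on a symmetric open set $\Omega\subset\C$ and $F(\bar z)=\overline{F(z)}$. We always assume $\overline D\subset\Omega$ and orient $\partial D$ positively.

The operators \eqref{eq:def} are para-linear. By \eqref{eq:odot} and Lemma~\ref{lem:para}, they are obtained by applying $\ext$ and $\lif$, respectively, to
\begin{equation}\label{eq:both}
f^*(T)_JP=\frac1{2\pi}\int R_{ds_Jf(s)}G(s)P,\qquad
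Pf_*(T)_J=\frac1{2\pi}\int PG(s)R_{ds_Jf(s)} .
\end{equation}

\begin{rem}\label{rem:op}
Reversing all products in $\B$ interchanges (a) and (b) of Lemma~\ref{lem:para}, the maps $\ext$ and $\lif$, conditions \eqref{eq:extend} and \eqref{eq:lift}, and the two formulas \eqref{eq:both}. It preserves \eqref{eq:one}, since $\bar e_k=\pm e_k$. It also preserves inverses, $\sigma(T_\C)$ and $F(T)$. Sections~\ref{sec:res} and~\ref{sec:calc} argue entirely within the Banach algebra $\B$ and its complexification. We therefore write them for the left calculus; read in the opposite algebra, they are the proofs for the right calculus.
\end{rem}

\section{The resolvent operator identities}\label{sec:res}

Let $\B_J$ be the space $\B$ with the scalar multiplication $\lambda\cdot B=R_{\lambda_J}B$, $\lambda\in\C$. It is a complex Banach space, and in it \eqref{eq:both} is an ordinary contour integral:
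\begin{equation}\label{eq:int}
f^*(T)_JP=\frac1{2\pi i}\int_{\partial D}F(z)\cdot G(z_J)P\,dz .
\end{equation}

\begin{lemma}\label{lem:hol}
The function $z\mapsto G(z_J)P\in\B_J$ is complex differentiable at every $z$ with $z_J\in\rho_J^*(T)$.
\end{lemma}

\begin{proof}
Let $s\in\rho_J^*(T)$. For small $h\in\C_J$, the Neumann series gives
\[
G(s+h)=G(s)-G(s)R_hG(s)+O(|h|^2).
\]
By \eqref{eq:extend}, $G(s)R_hG(s)P=G(s)^2R_hP=R_hG(s)^2P$.
\end{proof}

For $z=x+iy$ put $Q(z)=T^2-2xT+|z|^2\in\B$. In $\B\otimes\C$ we have $Q(z)=(z-T_\C)(\bar z-T_\C)$. Hence $z\notin\sigma(T_\C)$ if and only if $Q(z)$ is invertible, and then
\begin{equation}\label{eq:classical}
(z-T_\C)^{-1}=Q(z)^{-1}(x-T)-iy\,Q(z)^{-1}.
\end{equation}
The next lemma gives the same formula for $G$, with $R_J$ in place of $i$.

\begin{lemma}\label{lem:key}
Suppose that $s=z_J$ and $\bar s$ lie in $\rho_J^*(T)$. Write $Q=Q(z)$ and $\Delta=G(\bar s)-G(s)$. Then, for every $A=R_pP$ with $p\in\C_J$,
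\begin{equation}\label{eq:delta}
Q\Delta A=2yR_JA .
\end{equation}
If $Q$ is invertible, then
\begin{equation}\label{eq:rep}
G(s)A=\big(Q^{-1}(x-T)-yR_JQ^{-1}\big)A .
\end{equation}
\end{lemma}

\begin{proof}
Write $G=G(s)$. By \eqref{eq:extend}, $R_qGA=GR_qA$ for $q\in\C_J$, and the same holds for $G(\bar s)$. Since $TG=R_sG-\I$, we get $TGA=GR_sA-A$. Applying this to $R_sA$ as well gives $T^2GA=GR_s^2A-R_sA-TA$. As $s^2-2xs+|s|^2=0$, it follows that
\begin{equation}\label{eq:QG}
QG(s)A=(R_{\bar s}-T)A=(x-T)A-yR_JA .
\end{equation}
Subtracting this from the same identity for $\bar s$ gives \eqref{eq:delta}.

Let $Q$ be invertible. Applying \eqref{eq:delta} to $-R_JA$ gives $2yQ^{-1}A=-R_J\Delta A$. Hence $2yR_JQ^{-1}A=\Delta A=2yQ^{-1}R_JA$. Now \eqref{eq:rep} follows from \eqref{eq:QG}.
\end{proof}

\begin{lemma}\label{lem:spec}
Let $U$ be $T$-left-admissible. Then $Q(z)$ has a right inverse for every $z\notin D$. If $U$ has no exceptional hole, then $\sigma(T_\C)\subset D$.
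\end{lemma}

\begin{proof}
Let $z\notin D$, so that Lemma~\ref{lem:key} applies for every $J$. If $z$ is real, then $Q(z)=(R_z-T)^2$ is invertible. Otherwise \eqref{eq:delta} shows that the right ideal $Q(z)\B$ contains $R_pP$ for all $p\in\O$. By \eqref{eq:one} it contains $\I$.

The set of $z\notin D$ at which $Q(z)$ is invertible is open in $\C\setminus D$. It is also closed. Indeed, let $z_n\to z$ with $Q(z_n)$ invertible, and let $Q(z)B=\I$. Then $Q(z_n)B$ is invertible for large $n$, so $B$ is invertible, and so is $Q(z)$.

Thus a component of $\C\setminus D$ which meets $\sigma(T_\C)$ is contained in it. Such a component has no real point, so it is an exceptional hole.
\end{proof}

\section{Octonionic functional calculus}\label{sec:calc}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Remark~\ref{rem:op} it suffices to treat $f^*(T)_J=\ext(f^*(T)_JP)$.

(1) As in \cite{HRSX}, this is Cauchy's theorem on one slice. Let $U_1,U_2$ be admissible, and let $\Sigma$ be the set of $z$ for which $z_J$ lies in the closure of $\sigma^*(T)$. It is a compact subset of $D_1\cap D_2$. By Lemma~\ref{lem:hol}, the integrand in \eqref{eq:int} is holomorphic on $\Omega\setminus\Sigma$. The cycle $\partial D_1-\partial D_2$ has index zero at every point of $\Sigma$ and at every point outside $\Omega$. So the integral over it vanishes.

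(2) Inversion is continuous in $\B$. Hence $G(z_J)$ and $R_{\lambda_J}$ are uniformly continuous for $(z,J)\in\partial D\times\Sp$ and bounded $\lambda$. So the integral \eqref{eq:int} is norm continuous in $J$, and $\ext$ is bounded.

(3) By Lemma~\ref{lem:spec}, $\sigma(T_\C)\subset D$. The element
\[
F(T)=\frac1{2\pi i}\int_{\partial D}F(z)(z-T_\C)^{-1}dz
\]
of $\B\otimes\C$ is fixed by complex conjugation, so it lies in $\B$. Fix $J\in\Sp$ and $p\in\C_J$. The map
\[
\B\otimes\C\to\B_J,\qquad B+iB'\mapsto(B+R_JB')R_pP,
\]
is bounded and complex linear. For $z\in\partial D$ it sends $(z-T_\C)^{-1}$ to $G(z_J)R_pP=R_pG(z_J)P$, by \eqref{eq:classical} and \eqref{eq:rep}. Applying it under the integral sign and using \eqref{eq:int}, we obtain
\[
F(T)R_pP=R_pf^*(T)_JP .
\]
The case $p=1$ gives $F(T)P=f^*(T)_JP$. Since $J$ is arbitrary, it follows that $F(T)R_pP=R_pF(T)P$ for all $p\in\O$. By Lemma~\ref{lem:para}, $F(T)$ is para-linear and equals $f^*(T)_J$.
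\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Cases without exceptional holes}

\begin{prop}\label{prop:auto}
A $T$-left-admissible or $T$-right-admissible domain $U$ has no exceptional hole in each of the following cases:
\begin{enumerate}
\item every component of $\C\setminus D$ meets $\R$;
\item $\sigma(T_\C)$ has empty interior, as it does when $T$ is compact;
\item $U$ is both $T$-left-admissible and $T$-right-admissible;
\item $T=T_0\otimes1+T_1\otimes L_I$ for some $I\in\Sp$;
\item $T=\sum_kT_k\otimes L_{e_k}$ with commuting $T_k$.
\end{enumerate}
\end{prop}

Cases (4) and (5) are the classes of \cite[Propositions 8.2 and 8.3]{HRSX}.

\begin{proof}
Case (1) is immediate. For (2), every component of $\C\setminus D$ contains one side of a Jordan curve. In the other cases we show that $Q(z)$ is invertible for $z\notin D$.

In case (3), Lemma~\ref{lem:spec} and Remark~\ref{rem:op} give a right and a left inverse. In case (4), $T$ commutes with $R_I$, so $Q(z)=(R_s-T)(R_{\bar s}-T)$ with $s=z_I$.

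In case (5), the bicommutant $\mathcal A$ of the $T_k$ on $X$ is commutative. The algebra $M_8(\mathcal A)\subset\B$ is a commutant, so it is closed under inverses. It contains $T$, $P$ and all $R_p$, and therefore contains the one-sided inverse constructed in Lemma~\ref{lem:spec}. A one-sided inverse of a square matrix over a commutative ring is two-sided.
\end{proof}

\subsection{An operator for which the real part depends on the slice}
We first build an invertible pencil $a+R_sb$ whose inverse depends quadratically on the slice. We then realize this inverse as a block of a resolvent.

For a real Hilbert space $E$, write $E_\O=E\otimes\O$ and $E_J=E\otimes\C_J$, with their Hilbert norms. A map $E_\O\to Y_\O$ is para-linear if it has the form $\sum_kS_k\otimes L_{e_k}$. Such a map is right $\C_J$-linear on $E_J$. Every bounded real linear map $S:E\to Y_\O$ extends to a para-linear map by $S(vp)=(Sv)p$, and we use the same letter for the extension. We write $J=\sum_{k=1}^7J_ke_k$ with $J_k\in\R$.

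We use Kuiper's theorem \cite{Kui}: \emph{the unitary group of a separable infinite-dimensional complex Hilbert space is contractible in the norm topology.} Consequently, a bundle of such spaces over $\Sp$ with norm continuous transition functions is trivial.

\begin{lemma}\label{lem:finite}
Define $\kappa_J:\O^2\to\O^8$ and $\Gamma:\O^7\to\O^8$ by
\[
\kappa_J(p,q)=\big(e_lq-(e_lp)J\big)_{l=0}^7,\qquad
\Gamma(g)=\Big(\sum_{k=1}^7(e_le_k)g_k\Big)_{l=0}^7 ,
\]
and let $\mathcal R_J$ be the range of $\kappa_J$. Then
\[
\ker\kappa_J=\{(p,pJ):p\in\C_J\},\qquad \mathcal R_J\cap\C_J^8=0,\qquad \mathcal R_JJ=\mathcal R_J,
\]
and $\Gamma$ maps $\C_J^7$ bijectively onto $\mathcal R_J$.
\end{lemma}

\begin{proof}
Clearly $\kappa_J(p,pJ)=0$ for $p\in\C_J$. Conversely, suppose that $\kappa_J(p,q)\in\C_J^8$, that is, $cq-(cp)J\in\C_J$ for all $c\in\O$. Taking $c=1$ gives $d:=q-pJ\in\C_J$. Let $\mathbb H$ be a quaternion subalgebra containing $p$ and $J$. Taking $c\in\mathbb H\setminus\C_J$ gives $cd\in\C_J$, so $d=0$.

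Now take $0\neq c\perp\mathbb H$. The Cayley--Dickson formula gives $(cp)J=c(Jp)$ and $c\,\mathbb H\perp\mathbb H$. Hence $c(pJ-Jp)\in\C_J\cap\mathbb H^\perp=0$, and so $p\in\C_J$. This proves the first two equalities. The third follows from $\kappa_J(p,q)J=\kappa_J(-q,p)$.

Finally, let $g_k=\alpha_k+\beta_kJ$ with $\alpha_k,\beta_k\in\R$. Then $\Gamma(g)=\kappa_J(-\sum_k\beta_ke_k,\sum_k\alpha_ke_k)$. The last claim follows because $(\operatorname{Im}\O)^2$ is a complement of $\ker\kappa_J$.
\end{proof}

\begin{lemma}\label{lem:pencil}
There are real Hilbert spaces $E,Y$, para-linear maps $a,b:E_\O\to Y_\O$ and $\varepsilon\in(0,\frac12)$ such that $M_s=a+R_sb$ has the following properties.
\begin{enumerate}
\item If $s\in\C_J$ and $\dist(s,\Sp)<2\varepsilon$, then $M_s$ is invertible and $M_s^{-1}Y_J\subset E_J$.
\item There are $y_0\in Y$ and a bounded linear functional $\lambda:E\to\R$ such that $\lambda(M_J^{-1}y_0)=J_1^2$ for all $J\in\Sp$.
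\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: a pencil whose kernel records the monomials in $J$.}
Let $W$ be the set of finite words in the letters $1,\dots,7$. For $w=k_1\cdots k_n$ put $|w|=n$ and $J_w=J_{k_1}\cdots J_{k_n}$, with $J_\emptyset=1$. Set
\[
H=\ell^2\oplus\ell^2,\qquad K=\ell^2(W,H),\qquad E=K\oplus K,\qquad Y=K^8\oplus K^8 .
\]
For $h\in K_\O$ write $h_w=(h_w^1,h_w^2)$ and $(\tau_kh)_w=h_{wk}$. Define $Z_s:E_\O\to Y_\O$ by
\[
Z_s(h,h')=\Big(\big(e_lh'-(e_lh)s\big)_{l=0}^7,\ \Big(\sum_{k=1}^7(e_le_k)\tau_kh-\tfrac12(e_lh)s\Big)_{l=0}^7\Big).
\]
It has the form $a_0+R_sb$ with $a_0,b$ para-linear.

Let $s\in\C_J$ with $|s|<2$, and put $\mu=\bar Js/2$. For $h\in K_J$ we have $\frac12(e_lh)s=(e_lJ)(h\mu)$, because $e_l$ and $J$ generate an associative algebra. Hence
\begin{equation}\label{eq:Z}
Z_s(h,hs)=\Big(0,\ (1\otimes\Gamma)\big((\tau_kh-J_kh\mu)_{k=1}^7\big)\Big)\qquad(h\in K_J).
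\end{equation}
For $t\in H_J$ define
\[
\omega_s(t)=(h,hs)\in E_J,\qquad\text{where } h_w=J_w\,t\,\mu^{|w|}.
\]
This $h$ is square summable, since $\sum_{|w|=n}J_w^2=1$ and $|\mu|<1$. By \eqref{eq:Z}, $Z_s\omega_s(t)=0$. Note that $\mu=\frac12$ when $s=J$.

\textbf{Step 2: matching the kernel with the cokernel.}
Let $\mathcal D_J$ be the orthogonal complement of $\mathcal R_J\oplus\C_J^8$ in $\O^8$. By Lemma~\ref{lem:finite}, it has constant real dimension $64-14-16=34$ and is invariant under $R_J$. So the $\mathcal D_J$ form a complex vector bundle over $\Sp$. Since $Y_\O=(K\otimes\O^8)\oplus(K\otimes\O^8)$, we have
\begin{equation}\label{eq:split}
Y_\O=(K\otimes\mathcal R_J)\oplus(K\otimes\mathcal R_J)\oplus Y_J\oplus(E\otimes\mathcal D_J).
\end{equation}

By Kuiper's theorem, the bundle $E\otimes\mathcal D_J$ is trivial. Thus there is a norm continuous family $u_J:\ell^2\to Y_\O$ whose para-linear extensions map $(\ell^2)_J$ bijectively onto $E\otimes\mathcal D_J$. Fix also an isomorphism $\theta:\ell^2\to Y$. Let $\pi_J$ be the orthogonal projection of $H_\O$ onto $H_J$, and put
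\[
\Theta_J(h,h')=Z_J(h,h')+\theta t^1+u_Jt^2,\qquad\text{where }(t^1,t^2)=\pi_Jh_\emptyset .
\]

We claim that $\Theta_J$ is invertible. The map
\[
K_J\to H_J\oplus K_J^7,\qquad h\mapsto\big(h_\emptyset,(\tau_kh-\tfrac12J_kh)_{k=1}^7\big),
\]
is bijective, being a surjective isometry plus a map of norm $\frac12$. By \eqref{eq:Z} and Lemma~\ref{lem:finite}, $\Theta_J$ therefore maps
\[
K\otimes\ker\kappa_J=\{(h,hJ):h\in K_J\}
\]
bijectively onto the sum of the last three summands in \eqref{eq:split}. The component of $\Theta_J$ in the first summand is $1\otimes\kappa_J$. It induces a bijection of $E_\O/(K\otimes\ker\kappa_J)$ onto $K\otimes\mathcal R_J$. This proves the claim. By continuity and compactness, the inverses $\Theta_J^{-1}$ are uniformly bounded.

\textbf{Step 3: a perturbation independent of $J$.}
By the Stone--Weierstrass theorem for Banach space valued functions, $u_J$ is a uniform limit on $\Sp$ of finite sums $\sum_wJ_wC_w$ with bounded $C_w:\ell^2\to Y_\O$. Given such a sum, put
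\[
N(h,h')=\theta h_\emptyset^1+\sum_w2^{|w|}C_wh_w^2,\qquad \Pi_J(h,h')=\omega_J(\pi_Jh_\emptyset).
\]
The map $N$ is para-linear and independent of $J$. The $\Pi_J$ are uniformly bounded idempotents with $Z_J\Pi_J=0$, and
\[
N\Pi_J(h,h')=\theta t^1+\sum_wJ_wC_wt^2 .
\]
So $Z_J+N\Pi_J$ approximates $\Theta_J$ uniformly in $J$. Fix the sum so that these operators have uniformly bounded inverses. For $\delta>0$,
\[
(Z_J+\delta N)(\I-\Pi_J+\delta^{-1}\Pi_J)=Z_J+N\Pi_J+\delta N(\I-\Pi_J).
\]
The second factor on the left is invertible. Fix $\delta$ so small that the right side is invertible for all $J$. Then the pencil $M_s:=Z_s+\delta N$ is invertible on $\Sp$. By compactness it is invertible for $\dist(s,\Sp)<2\varepsilon$, with some $\varepsilon<\frac12$.

For such $s\in\C_J$ and for $t\in(\ell^2)_J$ we have
\[
M_s\,\omega_s(t,0)=\delta\,\theta t .
\]
Since $\theta$ maps $(\ell^2)_J$ onto $Y_J$, this proves (1). For (2), take a unit vector $t\in\ell^2$, and put $y_0=4\delta\theta t$ and $\lambda(h,h')=\langle h^1_{11},t\rangle$. Then $M_J^{-1}y_0=\omega_J(4t,0)$, and $\lambda$ takes the value $J_1^2$ on this vector.
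\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We couple a backward and a forward shift, as in the usual unitary dilation of the shift. With the data of Lemma~\ref{lem:pencil}, let $X=\ell^2(\mathbb N_0,E)\oplus\ell^2(\mathbb N_0,Y)$ and $V=X_\O$. Put $T=T'+T''$, where
\[
T'(\xi,\eta)=2\big((\xi_1,\xi_2,\dots),(0,\eta_0,\eta_1,\dots)\big),\qquad
T''(\xi,\eta)=-\big(0,(a\xi_0,2b\xi_0,0,\dots)\big).
\]
The operator $T'$ has the form $S\otimes1$, and $T''$ is para-linear. Since $T''(T')^jT''=0$ for all $j\geq0$,
\[
T^n=(T')^n+\sum_{j=0}^{n-1}(T')^jT''(T')^{n-1-j}
\]
is para-linear. So $T$ is power-associative.

\textbf{The resolvent near $\Sp$.}
Let $s\in\C_J$ with $\dist(s,\Sp)<2\varepsilon$, so that $|s|<2$. The equation $(R_s-T)(\xi,\eta)=(\varphi,\psi)$ reads
\[
\xi_ns-2\xi_{n+1}=\varphi_n,\qquad \eta_ns-2\eta_{n-1}=\chi_n\qquad(n\geq0),
\]
where $\eta_{-1}=0$ and $\chi=\psi-(a\xi_0,2b\xi_0,0,\dots)$. For each $\xi_0$, the first recursion has exactly one solution, and it is square summable. The equations for $\eta$ with $n\geq1$ have exactly one square summable solution,
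\[
\eta_n=-\tfrac12\sum_{m\geq0}\chi_{n+1+m}(s/2)^m .
\]
The remaining equation $\eta_0s=\chi_0$ becomes $\sum_n\chi_n(s/2)^n=0$, that is,
\begin{equation}\label{eq:reduce}
M_s\xi_0=\sum_{n\geq0}\psi_n(s/2)^n .
\end{equation}
Since $M_s$ is invertible, so is $R_s-T$.

If $(\varphi,\psi)\in X$, then $\xi_0\in E_J$ by Lemma~\ref{lem:pencil}(1). The maps $a$ and $b$ are right $\C_J$-linear on $E_J$. So for $p\in\C_J$ the pair $(\xi p,\eta p)$ solves the system with data $(\varphi p,\psi p)$. This is \eqref{eq:extend} for $n=1$.

\textbf{The admissible domain.}
Let $s\in\C_J$ with $|s|>\|T\|$. Then $G(s)$ exists by the Neumann series. Every $T^n$ is right $\C_J$-linear on $X_J$, so telescoping gives $G(s)v=\sum_n(T^nv)s^{-n-1}$ for $v\in X_J$. Hence \eqref{eq:extend} holds for $n=1$ here too.

Both regions are open. The $m$-th derivative of $G$ in the real direction is $(-1)^mm!\,G^{m+1}$, so differentiation gives \eqref{eq:extend} for all $n$ in both. Therefore $\sigma^*(T)$ lies in the compact set $\{|s|\leq\|T\|,\ \dist(s,\Sp)\geq2\varepsilon\}$, and
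\[
U=\{s\in\O:|s|<\|T\|+2,\ \dist(s,\Sp)>\varepsilon\}
\]
is $T$-left-admissible. Its planar domain $D$ is a disc from which the closed discs of radius $\varepsilon$ about $\pm i$ have been removed.

\textbf{The integral.}
Take $F(z)=z/(1+z^2)$ in \eqref{eq:int}, and use Lemma~\ref{lem:hol}. The outer circle contributes nothing, because the integrand is holomorphic outside it and is $O(|z|^{-2})$. The two inner circles are negatively oriented, and $F$ has residue $\frac12$ at $\pm i$. Thus
\begin{equation}\label{eq:value}
f^*(T)_JP=-\tfrac12\big(G(J)+G(-J)\big)P .
\end{equation}
Let $v=(0,(y_0,0,\dots))\in X$ and $\phi(\xi,\eta)=\lambda(\xi_0)$. The functional $\phi:V\to\O$ commutes with taking real parts. By \eqref{eq:reduce} and Lemma~\ref{lem:pencil}(2), $\phi(G(\pm J)v)=J_1^2$. Hence
\[
\phi\big((\re f^*(T)_J)v\big)=-J_1^2 .
\]
This equals $-1$ for $J=e_1$ and $0$ for $J=e_2$.

\textbf{The right calculus.}
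Let $S^t$ denote the adjoint of $S$ on the real Hilbert space $V$. Then $P^t=P$, $R_p^t=R_{\bar p}$ and $L_p^t=L_{\bar p}$. So $T^t$ is power-associative, by Lemma~\ref{lem:para}(c), and $(R_s-T^t)^{-1}=G(\bar s)^t$. Taking adjoints turns \eqref{eq:extend} into \eqref{eq:lift}, so $U$ is $T^t$-right-admissible. By Remark~\ref{rem:op}, the computation of \eqref{eq:value} gives
\[
Pf_*(T^t)_J=-\tfrac12P\big(G(-J)+G(J)\big)^t=\big(f^*(T)_JP\big)^t .
\]
Therefore $\re f_*(T^t)_J=(\re f^*(T)_J)^t$, which again differs at $e_1$ and $e_2$.
\end{proof}

\begin{rem}
The example locates the gap in the proof of \cite[Theorem 7.8]{HRSX}. That proof applies the slice Cauchy formula to $g(s)=\phi(G(s)v)$ on each component of a neighborhood of $\partial U$. The formula requires $g$ to be a slice function, and so to be affine in $J$ on each sphere $x+y\Sp$. On a component that misses $\R$, holomorphy on every slice does not imply this; see \cite[Section 2.3]{GS}. In our example, $g(s)=-J_1^2s^2$ for $s\in\C_J$ near $\Sp$.
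\end{rem}

\section{Concluding Remarks}

\subsection{Relation with the classical calculus}
In the absence of exceptional holes, both octonionic calculi of slice preserving functions are the classical calculus of the real operator $T$. In particular, if $f$ and $g$ are slice preserving and regular near the closure of a domain admissible on both sides, then
\[
f_*(T)_J\,g^*(T)_J=(fg)^*(T)_J ,
\]
without taking real parts.

The left calculus of a general slice regular function $\sum_kf_{(k)}e_k$ is defined in \cite{HRSX} as $\sum_kf_{(k)}^*(T)_J\odot e_k$, and the right calculus is defined symmetrically. Hence the operators in Proposition~\ref{prop:auto}(2), (4) and (5) are sphere invariant in the sense of \cite{HRSX}: their calculi do not depend on $J$. This includes every power-associative octonionic matrix. The operator of Theorem~\ref{thm:counter} is not sphere invariant.

\subsection{Future research}
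An exceptional hole is necessary for the calculus to depend on $J$. We have not characterized the exceptional holes for which such dependence actually occurs.

\end{document}
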